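\documentclass[11pt, leqno, a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\textup{d}}
\newcommand{\E}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{assumption*}{Assumption on the memory kernel}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Global solvability of the JMGT equation with memory]{A short proof of global solvability for the Jordan--Moore--Gibson--Thompson equation in hereditary fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nikoli\'c and Said-Houari that the Jordan--Moore--Gibson--Thompson equation with memory and quadratic gradient nonlinearity has global solutions in $\R^n$, $n\geq 3$, for small data. One energy inequality for a scalar equation yields a linear estimate on the whole time axis, and the global solution then comes directly from the contraction principle. The argument needs neither exponential decay of the memory kernel nor an integer order of regularity.
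\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with a model of high-intensity ultrasound in fluids that exhibit both thermal and molecular relaxation. In such a fluid, the acoustic velocity potential $\psi$ obeys the Jordan--Moore--Gibson--Thompson (JMGT) equation with memory. We study the Cauchy problem
\begin{equation}\label{main}
\begin{cases}
\mathcal{L}\psi:=\tau\psi_{ttt}+\psi_{tt}-c^2\Delta\psi-b\Delta\psi_t+g*\Delta\psi=\left(k\psi_t^2+|\nabla\psi|^2\right)_t,\\[1mm]
(\psi,\psi_t,\psi_{tt})|_{t=0}=(\psi_0,\psi_1,\psi_2)
\end{cases}
\end{equation}
in $\R^n$, where $(g*u)(t)=\int_0^t g(s)u(t-s)\dd s$.

Nikoli\'c and Said-Houari \cite[Theorem 7.1]{NS} proved that \eqref{main} is globally solvable if $n\geq3$, $b>\tau c^2$, and $(\nabla\psi_0,\psi_1,\psi_2)$ is small in $H^{m-1}\times H^m\times H^{m-1}$ for an integer $m>n/2+1$. They construct a semigroup on a history space, solve the problem locally, and continue the solution by a bootstrap argument. The bootstrap requires, at each order of differentiation, a Lyapunov functional made of five parts, together with bounds for five trilinear terms.

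Our aim is to show that these steps can be avoided. With $D\psi=(\psi_t,\nabla\psi)$, the right-hand side of \eqref{main} is a bilinear expression in $D\psi$ and $D\psi_t$. It is therefore square integrable in time as soon as $D\psi$ is bounded and $D\psi_t$ is square integrable. Conversely, a single multiplier gives exactly these two bounds for the linear equation with a square integrable source. The price is a weight $|\xi|^{-1}$ on the source at low frequencies, which is harmless for products of $L^2$ functions when $n\geq 3$. We can thus apply the contraction principle on $[0,\infty)$ at once. The only fact about Sobolev spaces that we quote is that $H^r(\R^n)$ is an algebra for $r>n/2$.

In Section~\ref{Sec:Model} we describe the model and the work on which we draw. Section~\ref{Sec:Aux} contains the notation and two elementary inequalities. The linear problem is treated in Section~\ref{Sec:Linear}, and the main theorem is stated and proved in Section~\ref{Sec:Global}.

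\section{The model and related work}\label{Sec:Model}

The JMGT equation results from using the Maxwell--Cattaneo law instead of the Fourier law in the derivation of Kuznetsov's equation; see the survey \cite{Kal}. In \eqref{main}, $\tau>0$ is the thermal relaxation time, $c>0$ is the speed of sound, and $k\in\R$ measures the nonlinearity of the medium. As in \cite{NS}, the coefficient of $\psi_{tt}$ is normalized to one. The difference $b-\tau c^2$ is the sound diffusivity, and the case in which it is positive is called subcritical. The convolution accounts for the dependence of the pressure on past values of the density.

For the linear equation with memory, with a strictly positive operator in place of $-\Delta$, Lasiecka and Wang \cite{LW} proved exponential decay in the subcritical case. The critical case is treated in \cite{DLP}. Our multiplier is the one used in \cite{LW}, and Lemma~\ref{Lem:Memory} below is an integrated form of the computation made there for the memory term. In $\R^n$, energy estimates for individual Fourier modes were used in \cite{PS} and, in the presence of memory, in \cite{BS}.

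Global solutions of the nonlinear problem with memory but without the gradient term were obtained in \cite{Las} and, in $\R^3$, in \cite{NS0}. Racke and Said-Houari \cite{RS} treated the gradient term in $\R^3$ without memory, and \cite{NS} follows their scheme. Solving the nonlinear problem on the whole time axis in one step is also a known device. Dekkers and Rozanova-Pierrat \cite{DR} do so for Kuznetsov's equation. For the JMGT equation, Chen and Takeda \cite{CT} (without memory) and Chen \cite{Chen} (with an exponential kernel) work in time-weighted spaces, relying on expansions of the characteristic roots and on $L^1$ assumptions on the data. What we add is the observation that the multiplier of \cite{LW} alone closes such an argument for general convex kernels and for the data of \cite{NS}, with no information on decay.

\begin{assumption*}
The function $g\in W^{1,1}(0,\infty)$ is convex, and
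\begin{equation}\label{G}
c_g^2:=c^2-\|g\|_{L^1}>0.
\end{equation}
\end{assumption*}

This assumption is in force throughout. Since $g$ tends to zero at infinity, it implies that $g$ and $\mu:=-g'$ are nonnegative and nonincreasing, and that $\int_0^\infty\mu\dd s=g(0)$.

The kernels of \cite{NS} are included. Their hypotheses (G1) and (G4) say that $g\in W^{1,1}$ is convex, and (G2) contains \eqref{G}. Here we read the continuity condition on $g'$ in (G1) as local absolute continuity, which is how it is used in \cite{NS} to integrate by parts. We do not need their hypothesis (G3) that $g'\leq-\zeta g$ for some $\zeta>0$.

\section{Auxiliary results}\label{Sec:Aux}

\subsection{Notation}
From now on, $n\geq3$ and $m>n/2+1$ is a real number. We write $x\lesssim y$ if $x\leq Cy$ with $C$ depending only on $n$, $m$, $g$, and the coefficients. With $\langle\xi\rangle^2=1+|\xi|^2$, we set
\[
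\|f\|^2=\|f\|_{H^{m-1}}^2=\int_{\R^n}\langle\xi\rangle^{2m-2}|\hat f|^2\dd\xi,
\qquad
\|f\|_Y^2=\int_{\R^n}\langle\xi\rangle^{2m-2}\left(1+|\xi|^{-2}\right)|\hat f|^2\dd\xi,
\]
and let $Y\subset H^{m-1}$ be the subspace on which the second norm is finite.

Let $V$ be the space of tempered distributions $\psi$ with $\hat\psi\in L^1_{\textup{loc}}$ and $\nabla\psi\in H^{m-1}$, normed by $\|\nabla\psi\|$. Since $|\xi|^{-1}\in L^2_{\textup{loc}}(\R^n)$, the Fourier transform identifies $V$ with the weighted space $L^2(|\xi|^2\langle\xi\rangle^{2m-2}\dd\xi)$. The condition on $\hat\psi$ only fixes the additive constant in $\psi$, which does not enter the equation. For data in $V\times H^m\times H^{m-1}$ and for functions of time, the energy is
\[
\E_0=\|\nabla\psi_0\|^2+\|\psi_1\|_{H^m}^2+\|\psi_2\|^2,
\qquad
\E[\psi]=\|D\psi\|^2+\|D\psi_t\|^2,
\]
so that $\E[\psi](0)=\E_0$ if $\psi$ attains the data. For $0<T\leq\infty$, we denote by $X_T$ the Banach space of all real-valued $\psi\in C^1([0,T);V)$ with $\psi_t\in C^1([0,T);H^{m-1})$ and
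\[
\|\psi\|_{X_T}^2=\sup_{0\leq t<T}\E[\psi](t)+\int_0^T\|D\psi_t\|^2\dd t<\infty.
\]
Equations for $\psi\in X_T$ are understood in the sense of distributions or, equivalently, as identities in $H^{m-2}$ after one integration in time.

\subsection{Two inequalities}
The first inequality takes care of the nonlinearity.

\begin{lemma}\label{Lem:Product}
For all $p,q\in H^{m-1}$, we have $\|pq\|_Y\lesssim\|p\|\,\|q\|$.
\end{lemma}

\begin{proof}
Splitting the integral at $|\xi|=1$ gives
\[
\|pq\|_Y^2\lesssim\|pq\|^2+\|pq\|_{L^1}^2\int_{|\xi|\leq1}|\xi|^{-2}\dd\xi,
\]
and the last integral is finite because $n\geq3$. Moreover, $\|pq\|_{L^1}\leq\|p\|_{L^2}\|q\|_{L^2}$, and $\|pq\|\lesssim\|p\|\,\|q\|$ because $m-1>n/2$; see \cite[Chapter 2]{BCD}.
\end{proof}

The second one takes care of the memory. In its proof, \eqref{mem1} is a case of the convexity inequality for $\partial_t(g*\cdot)$, see \cite[Lemma 2.2]{VZ}, and \eqref{mem2} is a variant of the classical fact that nonnegative decreasing convex kernels are of positive type, see \cite{NoS}. We prove both.

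\begin{lemma}\label{Lem:Memory}
Let $\lambda>0$ and $0<T<\infty$. For a real function $u\in C^2([0,T])$, set $z=u+\lambda u'$. Then
\[
2\int_0^T(g*u)\,z'\dd t\leq\|g\|_{L^1}\,z(T)^2+\lambda g(0)\,u(0)^2.
\]
\end{lemma}

\begin{proof}
We integrate by parts and use $2u(T-s)z(T)\leq u(T-s)^2+z(T)^2$ in the boundary term:
\[
2\int_0^T(g*u)\,z'\dd t\leq\|g\|_{L^1}\,z(T)^2+(g*u^2)(T)-2\int_0^T(g*u)'(u+\lambda u')\dd t.
\]
It is thus enough to show that
\begin{align}
2\int_0^T(g*u)'\,u\dd t&\geq(g*u^2)(T),\label{mem1}\\
2\int_0^T(g*u)'\,u'\dd t&\geq-g(0)\,u(0)^2.\label{mem2}
\end{align}
Extend $u$ by zero to negative times. Then
\begin{equation}\label{derivative}
(g*u)'(t)=g(0)u(t)-(\mu*u)(t)=\int_0^\infty\mu(s)\big(u(t)-u(t-s)\big)\dd s,
\end{equation}
and the same formula holds for $u^2$. Since $2u(t)(u(t)-u(t-s))\geq u(t)^2-u(t-s)^2$, we obtain $2(g*u)'u\geq(g*u^2)'$, which gives \eqref{mem1}.

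By \eqref{derivative}, inequality \eqref{mem2} says that $\int_0^\infty\mu J\dd s\geq0$ for the bounded function
\[
J(s)=u(0)^2+2\int_0^T\big(u(t)-u(t-s)\big)u'(t)\dd t.
\]
For $a>0$, the substitution $\sigma=t-s$ and Fubini's theorem yield
\[
\int_0^aJ\dd s=a\,u(0)^2+\int_{-a}^T\Big[\big(u(t)-u(\sigma)\big)^2\Big]_{t=\max\{\sigma,0\}}^{t=\min\{\sigma+a,T\}}\dd\sigma\geq0,
\]
because the square at the lower limit equals $u(0)^2$ for $\sigma<0$ and vanishes for $\sigma\geq0$. As $\mu$ is nonincreasing and integrable, each set $\{\mu>\ell\}$ with $\ell>0$ is empty or a bounded interval starting at $0$. Hence
\[
\int_0^\infty\mu J\dd s=\int_0^\infty\int_{\{\mu>\ell\}}J\dd s\dd\ell\geq0.\qedhere
\]
\end{proof}

\section{The linearization in the subcritical case}\label{Sec:Linear}

We now solve the linear problem, with a bound that does not depend on the final time.

\begin{proposition}\label{Prop:Linear}
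Let $b>\tau c^2$ and $0<T\leq\infty$. Given $(\psi_0,\psi_1,\psi_2)\in V\times H^m\times H^{m-1}$ and $f\in L^2(0,T;Y)$, the equation $\mathcal{L}\psi=f$ has exactly one solution $\psi\in X_T$ with these initial data, and
\begin{equation}\label{linear}
\|\psi\|_{X_T}^2\lesssim\E_0+\int_0^T\|f\|_Y^2\dd t.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: The Fourier modes.}
By Fubini's theorem, $h=\hat f(\cdot,\xi)$ belongs to $L^2(0,T)$ for almost every $\xi\neq0$. The equation for $u=\hat\psi(\cdot,\xi)$ is
\begin{equation}\label{ode}
\tau u'''+u''+|\xi|^2\left(c^2u+bu'-g*u\right)=h,
\qquad(u,u',u'')(0)=(\hat\psi_0,\hat\psi_1,\hat\psi_2)(\xi).
\end{equation}
We integrate it once and substitute $u'=\hat\psi_1+1*u''$ and $u=\hat\psi_0+1*u'$. This gives an equivalent Volterra equation $\tau u''+K_\xi*u''=q_\xi$, with $K_\xi$ and $q_\xi$ continuous in $t$ and measurable in $\xi$. It has exactly one locally integrable solution on $[0,T)$. That solution is the sum of the Neumann series, so it is continuous in $t$ and measurable in $\xi$. In particular, there is at most one solution $\psi\in X_T$.

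\emph{Step 2: The energy inequality.}
The coefficients in \eqref{ode} are real, so we may estimate real and imaginary parts separately and assume that $u$ and $h$ are real. The condition $b>\tau c^2$ allows us to fix $\lambda$ with $\tau<\lambda<b/c^2$. Put
\[
z=u+\lambda u',\qquad\theta=\tau/\lambda\in(0,1),\qquad\beta=b-\lambda c^2>0.
\]
Then \eqref{ode} reads
\[
\theta z''+(1-\theta)u''+|\xi|^2\left(c^2z+\beta u'\right)=h+|\xi|^2\,g*u.
\]
Multiplying by $2z'=2u'+2\lambda u''$, we find
\begin{equation}\label{identity}
E'+2(\lambda-\tau)(u'')^2+2\beta|\xi|^2(u')^2=2hz'+2|\xi|^2(g*u)z',
\end{equation}
where
\[
E=\theta(z')^2+(1-\theta)(u')^2+c^2|\xi|^2z^2+\lambda\beta|\xi|^2(u')^2.
\]
By Young's inequality,
\[
2hz'\leq(\lambda-\tau)(u'')^2+\beta|\xi|^2(u')^2+\Big(\frac{\lambda^2}{\lambda-\tau}+\frac1{\beta|\xi|^2}\Big)h^2.
\]
We integrate \eqref{identity} over $(0,t)$ and apply Lemma~\ref{Lem:Memory} to its last term. The result is
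\begin{multline*}
E(t)-\|g\|_{L^1}|\xi|^2z(t)^2+\int_0^t\left((\lambda-\tau)(u'')^2+\beta|\xi|^2(u')^2\right)\dd\sigma\\
\lesssim E(0)+|\xi|^2u(0)^2+\left(1+|\xi|^{-2}\right)\int_0^th^2\dd\sigma.
\end{multline*}
The subtracted term merely replaces $c^2$ by $c_g^2>0$ in $E(t)$. Since $u=z-\lambda u'$ and $\lambda u''=z'-u'$, both $E$ and this modification of it are comparable, uniformly in $\xi$, to
\[
e=|\xi|^2|u|^2+\langle\xi\rangle^2|u'|^2+|u''|^2.
\]
Therefore,
\begin{equation}\label{mode}
\sup_{0\leq t<T}e(t)+\int_0^T\left(|u''|^2+|\xi|^2|u'|^2\right)\dd t\lesssim e(0)+\left(1+|\xi|^{-2}\right)\int_0^T|h|^2\dd t.
\end{equation}

\emph{Step 3: Integration in $\xi$.}
Define $\psi$ by $\hat\psi(\cdot,\xi)=u$. It is real-valued because, by uniqueness, the solutions of \eqref{ode} at $\xi$ and $-\xi$ are conjugate. Multiplying \eqref{mode} by $\langle\xi\rangle^{2m-2}$ and integrating over $\R^n$ gives \eqref{linear}. It also shows that $\langle\xi\rangle^{2m-2}\sup_te$ is integrable. By dominated convergence, applied to $|\xi|u'$, $u''$, and the difference quotients in time of $|\xi|u$ and $u'$, we have $\psi\in C^1([0,T);V)$ and $\psi_t\in C^1([0,T);H^{m-1})$. Thus $\psi\in X_T$, and $\psi$ solves the problem by \eqref{ode}.
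\end{proof}

\section{Global solvability for small data}\label{Sec:Global}

We are ready to prove the main result.

\begin{theorem}\label{Thm:Global}
Let $b>\tau c^2$, $n\geq3$, and let $m>n/2+1$ be real. There is $\delta>0$ with the following property. If $(\psi_0,\psi_1,\psi_2)\in V\times H^m\times H^{m-1}$ and $\E_0\leq\delta$, then problem \eqref{main} has a solution $\psi\in X_\infty$, and
\[
\sup_{t\geq0}\E[\psi](t)+\int_0^\infty\left(\|\nabla\psi_t\|_{H^{m-1}}^2+\|\psi_{tt}\|_{H^{m-1}}^2\right)\dd t\lesssim\E_0.
\]
For every $T>0$, it is the only solution in $X_T$ with these data.
\end{theorem}

\begin{proof}
The right-hand side of \eqref{main} equals $B(\psi,\psi)$, where
\[
B(\phi,\chi)=2k\phi_t\chi_{tt}+2\nabla\phi\cdot\nabla\chi_t.
\]
Lemma~\ref{Lem:Product} gives, at each time,
\begin{equation}\label{bilinear}
\|B(\phi,\chi)\|_Y\lesssim\|D\phi\|\,\|D\chi_t\|,
\end{equation}
and hence $\|B(\phi,\chi)\|_{L^2(0,\infty;Y)}\lesssim\|\phi\|_{X_\infty}\|\chi\|_{X_\infty}$. For $\phi\in X_\infty$, let $\mathcal{T}\phi\in X_\infty$ be the solution of $\mathcal{L}\psi=B(\phi,\phi)$ with the given data. We have
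\begin{equation}\label{difference}
B(\phi,\phi)-B(\chi,\chi)=B(\phi-\chi,\phi)+B(\chi,\phi-\chi).
\end{equation}
By Proposition~\ref{Prop:Linear}, there is thus a constant $M$, independent of the data, such that
\begin{align*}
\|\mathcal{T}\phi\|_{X_\infty}&\leq M\E_0^{1/2}+M\|\phi\|_{X_\infty}^2,\\
\|\mathcal{T}\phi-\mathcal{T}\chi\|_{X_\infty}&\leq M\left(\|\phi\|_{X_\infty}+\|\chi\|_{X_\infty}\right)\|\phi-\chi\|_{X_\infty}.
\end{align*}
Take $\delta=(8M^2)^{-2}$ and $L=2M\E_0^{1/2}$, so that $ML\leq1/4$. Then $\mathcal{T}$ maps the ball $\{\|\phi\|_{X_\infty}\leq L\}$ into itself and has Lipschitz constant at most $1/2$ there. Its fixed point $\psi$ is the required solution.

If $\chi\in X_T$ is another solution, we apply \eqref{linear} to $\psi-\chi$ on $[0,t)$, where $t<T$. By \eqref{bilinear} and \eqref{difference},
\[
\E[\psi-\chi](t)\lesssim\left(\|\psi\|_{X_T}^2+\|\chi\|_{X_T}^2\right)\int_0^t\E[\psi-\chi]\dd\sigma,
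\]
and Gronwall's inequality gives $\chi=\psi$.
\end{proof}

It remains to restate the result in the variables of \cite{NS}. There the problem is written, in the history framework of Dafermos \cite{Daf}, as a system for $\Psi=(\psi,v,w,\eta)$:
\begin{equation}\label{system}
\begin{cases}
\psi_t=v,\qquad v_t=w,\qquad\eta_t+\eta_s=v,\qquad\eta|_{s=0}=0,\\[1mm]
\tau w_t=-w+c_g^2\Delta\psi+b\Delta v+\displaystyle\int_0^\infty g(s)\Delta\eta(s)\dd s+2kvw+2\nabla\psi\cdot\nabla v,\\[2mm]
\Psi(0)=\Psi_0=(\psi_0,\psi_1,\psi_2,\psi_0).
\end{cases}
\end{equation}
The phase space is $\mathcal{H}^{m-1}=V\times H^m\times H^{m-1}\times L^2(\mu\dd s;V)$. Smallness is imposed on a quantity $\|\Psi_0\|^2_{\E_{m-2}(0)}$ which, once its terms are collected into Sobolev norms, is comparable to
\begin{equation}\label{small}
\|\nabla(\psi_0+\tau\psi_1)\|^2+\|\psi_1+\tau\psi_2\|^2+\|\nabla\psi_1\|^2+\|\psi_2\|_{H^{m-2}}^2+g(0)\|\nabla\psi_0\|^2.
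\end{equation}

\begin{corollary}[{\cite[Theorem 7.1]{NS}}]\label{Cor:NS}
Let $b>\tau c^2$, $n\geq3$, and $m>n/2+1$. If $\Psi_0\in\mathcal{H}^{m-1}$ and \eqref{small} is sufficiently small, then \eqref{system} has a bounded global solution $\Psi\in C([0,\infty);\mathcal{H}^{m-1})$.\footnote{The conclusion is printed with $\mathcal{H}^{m}$ in the arXiv version of \cite{NS}. The space $\mathcal{H}^{m-1}$ is meant, as one sees at $t=0$ and from the regularity listed there after the proof.}
\end{corollary}

\begin{proof}
The second and fourth terms in \eqref{small} control $\psi_1$ in $L^2$ and, together with the third, in $H^m$. The first two terms then control $\|\nabla\psi_0\|$ and $\|\psi_2\|$. Hence $\E_0$ is small, and Theorem~\ref{Thm:Global} provides $\psi$. We extend $\psi$ by zero to negative times and set
\begin{equation}\label{eta}
v=\psi_t,\qquad w=\psi_{tt},\qquad\eta(t,s)=\psi(t)-\psi(t-s)\qquad(t,s\geq0).
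\end{equation}
Then $\eta_t+\eta_s=v$ in the sense of distributions, $\eta(t,0)=0$, and $\eta(0,s)=\psi_0$ for $s>0$. Since $\int_0^\infty g\Delta\eta\dd s=\|g\|_{L^1}\Delta\psi-g*\Delta\psi$, the equation for $w$ is \eqref{main}. Finally, $\eta(t,s)$ is bounded in $V$ and is continuous in $t$ except at $t=s$. As $\mu$ is integrable, dominated convergence shows that $\eta$ is a bounded continuous function of $t$ with values in $L^2(\mu\dd s;V)$.
\end{proof}

The proof is now complete. The following remarks only serve to compare our solution with the one in \cite{NS}.

\begin{remark}
The function $\Psi$ is also the mild solution in the semigroup sense of \cite{NS}. To see this, freeze the source $f=B(\psi,\psi)$ and let $\tilde\Psi$ be the mild solution of the resulting linear system with $\tilde\Psi(0)=\Psi_0$. On bounded intervals it is a uniform limit of classical solutions \cite[Section 4.2]{Pazy}. Integrating their transport equation along characteristics and passing to the limit, we find that $\tilde\Psi$ has the form \eqref{eta}, with $\mathcal{L}\tilde\psi=f$ and $\tilde\psi\in X_T$ for all finite $T$. By Proposition~\ref{Prop:Linear}, $\tilde\Psi=\Psi$.
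\end{remark}

\begin{remark}
The dissipation norm in \cite{NS} contains two further quantities, which involve $\eta$ and $\Delta\psi$. Under their hypothesis $g'\leq-\zeta g$, both can be bounded afterwards. Writing $\eta(t,s)=\int_{t-s}^tv\dd\sigma$ for $t\geq s$, we get
\[
\int_0^\infty\!\!\int_0^\infty\mu(s)\|\nabla\eta(t,s)\|^2\dd t\dd s\leq\|\psi\|_{X_\infty}^2\int_0^\infty(s+s^2)\mu(s)\dd s\lesssim\E_0.
\]
Since $g\leq\mu/\zeta$, system \eqref{system} then shows that $c_g^2\Delta\psi-\tau w_t$ has norm $\lesssim\E_0^{1/2}$ in $L^2(0,\infty;H^{m-2})$. We take its $H^{m-2}$ scalar product with $\Delta\psi$ and use
\[
(w_t,\Delta\psi)=\frac{\textup{d}}{\textup{d}t}(w,\Delta\psi)-(w,\Delta v).
\]
Integration in time and Young's inequality give $\int_0^\infty\|\Delta\psi\|_{H^{m-2}}^2\dd t\lesssim\E_0$.
\end{remark}

\end{document}
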